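\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}

\title{\Large\bf A Light Composite Higgs Boson from\\ Top Quarks in Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Top condensation in extra dimensions breaks the electroweak symmetry using only the known quark and gauge fields, but existing models predict a Higgs boson of 165 GeV or more. We show that the Higgs doublet becomes a pseudo-Goldstone boson if $(t,b)_L$ and $t_R$ both propagate in a fifth dimension, and the attraction induced by gluon exchange is strong only in a layer away from the boundaries. At leading order in $1/N_c$ we determine the vacuum for any profile of the layer, and obtain the quark contribution to the Higgs potential in closed form. This contribution is finite, and leads to a sum rule for the Higgs mass. In the geometries studied, the mass lies between about 95 and 160 GeV when the first Kaluza-Klein quarks are below the strong-coupling scale. The observed top and Higgs masses are reproduced with about eleven $t_R$ modes below a cut-off near 100 TeV.
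\end{abstract}

\section{The Higgs mass and extra dimensions}

A theory in which the Higgs doublet is made of top quarks has to account for two measurements, $m_t\approx173$ GeV and $m_h\approx125$ GeV. In minimal four-dimensional top condensation both masses come out too large \cite{top}. Cheng, Dobrescu and Hill (CDH) showed that compact dimensions solve the first problem without new fundamental fields \cite{CDH}. The Kaluza-Klein (KK) gluons supply the binding force \cite{D}. The Higgs doublet is spread over $n_{\rm KK}$ modes of $t_R$, which gives $m_t\approx600\ {\rm GeV}/\sqrt{n_{\rm KK}}$. The quartic coupling is not diluted in this way, and CDH expected $m_h\sim500$ GeV. They suggested that mixing with composite singlets could lower it, by an amount that was left open.

Later extra-dimensional models did not reach the observed value. Placing the whole third generation in the bulk gives $m_h=165$--$230$ GeV \cite{ACDH}, and a refined analysis gives $176$--$188$ GeV \cite{HTY}. A five-dimensional treatment with bulk masses also finds a heavy scalar \cite{Bunk}. In four dimensions a 125 GeV Higgs boson has been obtained as a pseudo-Goldstone boson of top-seesaw dynamics, by adding vector-like quarks and symmetry-breaking parameters \cite{CDG,Fukano,GPR}. Hill has argued, in a semiclassical bilocal approach, that an extended color group can also give a small quartic coupling \cite{Hill}.

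In this paper we obtain both masses with the fundamental fields of the Standard Model alone. Gluons do not distinguish the five-dimensional doublet $Q$ from the five-dimensional singlet $\chi$ that contains $t_R$. The strong dynamics therefore has a $U(3)$ flavor symmetry, which the chiral boundary conditions break only at the ends of the fifth dimension. Suppose that the attraction is strong only in a central layer, which we call the core. The condensate then breaks $U(3)\to U(2)\times U(1)$, and the four Goldstone bosons form exactly one Higgs doublet. Quarks contribute to its potential only by propagating from the core to the ends.

Our main result is a sum rule for the coefficient of $(H^\dagger H)^2$,
\begin{equation}
\lambda(\mu_0)=\eta\,\frac{N_c\,y_t^2}{8\pi^4}\;k\,I(k)\,\frac{M_Q^2}{f^2}\,,
\qquad 0<\eta\le\frac23\,.
\label{main}
\end{equation}
Here $y_t$ is the top Yukawa coupling, $f$ is the Goldstone decay constant, $M_Q$ and $M_\chi$ are the first KK masses of the two quark fields, and $k=M_Q/M_\chi$. The function $I(k)$ and the matching scale $\mu_0$ are computed below. The electroweak gauge loops depend on the cut-off, but they enter only through $\eta$, which equals $0.60$ when the $SU(2)_W$ and $U(1)_Y$ fields propagate in the same space.

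Several ingredients are borrowed. The Goldstone Higgs goes back to ref.~\cite{KG}, and the use of a $U(3)$ symmetry in top condensation to refs.~\cite{CDG,Fukano}. Protection of a potential by locality in a fifth dimension is familiar from refs.~\cite{Hosotani,CNP}. Relations between $m_h$ and top-partner masses are known in other composite models \cite{partners}. What is new here is a model in which the observed quarks produce this structure by themselves, and its solution.

As in ref.~\cite{CDH}, we replace heavy-gluon exchange by a four-quark operator and work at leading order in $1/N_c$. The position dependence of that operator is an assumption of the model.

In Section 2 we compute the quark determinant on the interval. Section 3 defines the model and derives its vacuum and potential. Section 4 gives the Higgs and top masses, and Section 5 concludes. The proofs concerning the vacuum, and the evaluation of the parameters, are in the Appendices.

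\section{Chirality and flavor symmetry on a thick brane}

\subsection{Boundary conditions and anomalies}

Let $y$ be the fifth coordinate. The color triplets $Q$ and $\chi$ are four-component fermions, with the electroweak charges of $(t,b)_L$ and $t_R$. They propagate on concentric intervals of lengths $L_Q$ and $L_\chi=kL_Q$, with $k\ge1$, and obey
\begin{equation}
Q_R(x,\pm L_Q/2)=0\,,\qquad \chi_L(x,\pm L_\chi/2)=0\,.
\label{bc}
\end{equation}
The zero modes are $(t,b)_L$ and $t_R$. The other quarks and the leptons are localized at $y=0$. Anomalies cancel by Chern-Simons inflow, as described in Section 2.2 of ref.~\cite{CDH}.

Where both fields are present, we combine them into a flavor triplet $\Psi=(Q^t,Q^b,\chi)^T$. The kinetic terms and gluon couplings are invariant under $U(3)$ rotations of $\Psi$. The conditions (\ref{bc}) break this symmetry, but they preserve the reflection
\begin{equation}
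\Psi(x,y)\to\gamma_5\Psi(x,-y)\,,
\label{refl}
\end{equation}
under which $\overline\Psi_i\Psi_j$ changes sign. We impose this reflection symmetry.

\subsection{The fermion determinant}

Consider a Hermitian $3\times3$ mass matrix $\Phi(y)$ that vanishes outside the core $|y|<\ell/2$, where $\ell<L_Q$. The Dirac equation is
\begin{equation}
\left(i\gamma^\mu\partial_\mu-\gamma_5\partial_y-\Phi\right)\Psi=0\,.
\end{equation}
For a mode of four-dimensional mass $m=ip$, write the left- and right-handed profiles as $h_L$ and $ih_R$. The combinations $h_\pm=h_L\pm h_R$ obey
\begin{equation}
h_\pm'=\pm p\,h_\pm+\Phi\,h_\mp\,.
\label{ode}
\end{equation}
The amplitudes $\hat h_\pm=e^{\mp py}h_\pm$ satisfy $\hat h_\pm'=e^{\mp2py}\Phi\,\hat h_\mp$, so they are constant outside the core. The boundary conditions become $\hat h_-=R\,\hat h_+$ to the left of the core and $\hat h_+=R\,\hat h_-$ to the right, with
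\begin{equation}
R={\rm diag}(R_Q,R_Q,-R_\chi)\,,\qquad R_{Q,\chi}=e^{-pL_{Q,\chi}}\,.
\end{equation}

We will show in Section 3.2 that the vacuum has the form
\begin{equation}
\Phi(y)=\varphi(y)\,\Sigma\,,\qquad \Sigma=1-2\omega\omega^\dagger\,,
\label{coll}
\end{equation}
where $\varphi\ge0$ is even and $\omega$ is a constant unit vector. An electroweak transformation brings $\omega$ to $(\sin\frac\theta2,0,\cos\frac\theta2)^T$, up to a phase. Since $\Sigma^2=1$, the transfer matrix across the core is
\begin{equation}
\begin{pmatrix}\hat h_+\\ \hat h_-\end{pmatrix}_{\rm right}
=\begin{pmatrix}a&b\,\Sigma\\ b\,\Sigma&d\end{pmatrix}
\begin{pmatrix}\hat h_+\\ \hat h_-\end{pmatrix}_{\rm left},
\qquad ad-b^2=1\,.
\end{equation}
The functions $a(p),b(p),d(p)$ are those of a single flavor with mass $\varphi(y)$. The off-diagonal entries are equal because $y\to-y$ transposes the generator of the evolution. The change $p\to-p$ exchanges $\hat h_+$ and $\hat h_-$, so $a(-p)=d(p)$ and $b$ is even.

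The two boundary conditions are compatible when
\begin{align}
D(p)&\equiv\det\left(a-dR^2+b\,[\Sigma,R]\right)\nonumber\\
&=(a-dR_Q^2)\left[(a-dR_Q^2)(a-dR_\chi^2)+b^2(R_Q+R_\chi)^2\sin^2\theta\right]
\label{det}
\end{align}
vanishes. We used the fact that the only non-zero entries of $[\Sigma,R]$ are $\pm(R_Q+R_\chi)\sin\theta$, in the $Q^t$--$\chi$ block. Each Dirac mass $m_n$ gives a pair of zeros $p=\pm im_n$, and $D\to1$ as $p\to\infty$. By the Gelfand-Yaglom formula \cite{GY}, the quark loop contributes $-2N_c\int\frac{d^4p}{(2\pi)^4}\ln D$ to the vacuum energy. Its dependence on $\theta$ is contained in
\begin{equation}
\frac{D(\theta)}{D(0)}=1+\sin^2\theta\;\frac{b^2}{ad}\,
\frac{(\tilde R_Q+\tilde R_\chi)^2}{(1-\tilde R_Q^2)(1-\tilde R_\chi^2)}\,,
\qquad \tilde R_i=\sqrt{\frac da}\,R_i\,.
\label{ratio}
\end{equation}
This is exact for any even profile.

The ratio (\ref{ratio}) approaches one exponentially for $p\gg1/(L_Q-\ell)$. For $\ell\ll L_Q$ we may therefore expand in $p\ell$. At $p=0$ one has $a=d=\cosh w$ and $b=\sinh w$, with $w=\int\varphi\,dy$, as for a Dirac spike \cite{SJ}. Now $b^2/ad$ is even in $p$, while $\ln(d/a)$ is odd. The only effect of first order in $p\ell$ is thus a common shift of $L_Q$ and $L_\chi$. From now on these symbols denote the shifted lengths, which give the physical KK masses $M_{Q,\chi}=\pi/L_{Q,\chi}$. Up to terms of relative order $p^2\ell^2$,
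\begin{equation}
\frac{D(\theta)}{D(0)}=1+r^2F(p)\sin^2\theta\,,\qquad
F(p)=\frac{\cosh^2[p(L_\chi-L_Q)/2]}{\sinh pL_Q\,\sinh pL_\chi}\,.
\label{F}
\end{equation}
The core enters through a single number, its reflection amplitude $r=\tanh w$.

\section{A model: third-generation quarks and a strongly coupled core}

\subsection{The five-dimensional theory}

As in ref.~\cite{CDH}, the gluons also propagate in smaller dimensions $z$. The fields $Q$ and $\chi$ sit at $z=0$. The localized fermions are displaced in $z$, so that they do not bind with them.

Integrating out the gluon modes with momentum along $z$ gives the operator $-(cg_5^2/2\Lambda^2)(\overline\Psi\gamma^aT^r\Psi)^2$. Here $g_5$ is the five-dimensional QCD coupling, $\Lambda$ is the compositeness scale, and $c$ accounts for the sum over modes. At large $N_c$ the scalar channel of its Fierz transform is
\begin{equation}
{\cal L}_{\rm int}=\frac{G}{2}\,(\overline\Psi_i\Psi_j)(\overline\Psi_j\Psi_i)\,,
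\qquad G=\frac{5\,c\,g_5^2}{8\Lambda^2}\,.
\end{equation}
This is the three-flavor version of the $(\overline\chi\chi)^2$ term of CDH. Following them, we omit the other channels, which are also $U(3)$ invariant.

We let the QCD coupling depend on $y$, as it does when the size of the $z$ dimensions or the dilaton varies along the interval. We take $G(y)$ to be even, bounded and positive in the core, and we set it to zero outside. We also assume that physics above $\Lambda$ does not add large $U(3)$-violating operators in the core. With a Hermitian auxiliary field $\Phi$, the theory is
\begin{equation}
{\cal L}_5=\overline\Psi\left(i\gamma^\mu D_\mu-\gamma_5D_y-\Phi\right)\Psi
-\frac{\Tr\,\Phi^2}{2G(y)}+{\cal L}_{\rm gauge}\,.
\label{L5}
\end{equation}
Euclidean four-momenta in quark loops are cut off at $\Lambda\gg1/L_Q$. This preserves $U(3)$ and locality in $y$. We write $\int_p=\int_{p<\Lambda}d^4p/(2\pi)^4$.

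\subsection{The vacuum}

The boundaries contribute an energy of order $L_Q^{-4}$, to be compared with $\Lambda^4$ from the core. We first ignore them by setting $R=0$, and switch off the electroweak couplings. The large-$N_c$ energy is
\begin{equation}
E[\Phi]=\int dy\,\frac{\Tr\,\Phi^2}{2G}-2N_c\int_p\ln\det{\bf a}[\Phi]\,,
\label{E}
\end{equation}
where ${\bf a}$ is the $\hat h_+\to\hat h_+$ block of the transfer matrix. The core is supercritical if the kernel
\begin{equation}
2N_c\sqrt{G(y)G(y')}\int_pe^{-2p|y-y'|}
\label{kernel}
\end{equation}
has an eigenvalue larger than one.

In Appendix A we prove the following, for any supercritical $G(y)$ and any $\Lambda\ell$. Among all Hermitian matrix functions $\Phi(y)$, the global minima of (\ref{E}) are exactly
\begin{equation}
\Phi(y)=\varphi(y)\,\Sigma\,,\qquad \Sigma^2=1\,,
\end{equation}
where $\Sigma$ is constant and $\varphi$ is a unique positive even function. The symmetric minima $\Sigma=\pm1$ are degenerate with the others at this order. We also show there that the first $1/N_c$ correction favors the others. Up to the reflection (\ref{refl}), the vacuum is then (\ref{coll}).

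The vacuum manifold is $U(3)/[U(2)\times U(1)]$. Its four coordinates are the components of $\overline\chi Q$, a Higgs doublet, and there is no other Goldstone boson. The kinetic term is
\begin{equation}
{\cal L}_\Sigma=\frac{f^2}{4}\Tr\left(D_\mu\Sigma\,D^\mu\Sigma\right)
=\frac{f^2}{2}(\partial_\mu\theta)^2+\dots
\end{equation}
It gives $m_W=gf\sin\frac\theta2$ and $m_Z=\frac12\sqrt{g^2+g'^2}\,f\sin\theta$, so that
\begin{equation}
v=2f\sin\frac\theta2\approx246\ {\rm GeV}\,,\qquad \rho=\left(1-\frac{v^2}{4f^2}\right)^{-1}.
\label{rho}
\end{equation}

A thin core, with constant $G$ and $\Lambda\ell\ll1$, can be solved explicitly. The energy per flavor is $w^2/(2G\ell)-(N_c\Lambda^4/16\pi^2)\ln\cosh w$. Minimizing it, and computing $f$ as in Appendix B, we find
\begin{equation}
w=\frac{G}{G_c}\tanh w\,,\qquad G_c=\frac{16\pi^2}{N_c\ell\Lambda^4}\,,\qquad
f^2=\frac{3N_c}{64\pi^2}\,r^2\Lambda^2\,.
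\label{thin}
\end{equation}
The numerical coefficients here depend on the cut-off procedure. The sum rule (\ref{main}) does not use them.

\subsection{The effective potential}

The boundaries and the electroweak interactions lift the degeneracy in $\theta$. To first order we evaluate their energy on the vacuum manifold. The response of the massive modes of $\Phi$ is of relative order $(\Lambda L_Q)^{-4}$.

Equation (\ref{F}) gives the quark contribution,
\begin{equation}
V_t=-\frac{N_c}{4\pi^2}\int_0^\infty dp\,p^3\ln\left[1+r^2F(p)\sin^2\theta\right].
\label{Vt}
\end{equation}
We removed the cut-off because $F$ falls exponentially. Higher orders in the strong interactions cannot require a counterterm for $V_t$: local operators in the core respect $U(3)$, and those at the ends do not involve $\Sigma$.

The electroweak couplings break $U(3)$ inside the core, so their contribution does depend on the cut-off. Its form is nevertheless fixed. At second order in the gauge couplings and leading order in $N_c$, it is a single flavor trace with two insertions of a generator $T$. In the eigenbasis of $\Sigma$, with eigenvalues $\Sigma_i=\pm1$, it equals $\sum_{ij}|T_{ij}|^2J(\Sigma_i,\Sigma_j)$ for some symmetric $J$. The reflection (\ref{refl}) implies $J(+,+)=J(-,-)$. The orientation therefore enters only through
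\begin{equation}
\frac12\sum_{\Sigma_i\ne\Sigma_j}|T_{ij}|^2=\omega^\dagger T^2\omega-(\omega^\dagger T\omega)^2\,.
\end{equation}
Summed over the $SU(2)_W$ generators this is $\frac12\sin^2\frac\theta2+\frac1{16}\sin^2\theta$. For hypercharge it is $\frac1{16}\sin^2\theta$. We write the two coefficients as $3f^2g^2M_2^2/8\pi^2$ and $3f^2g'^2M_1^2/8\pi^2$. With this normalization $M_2$ and $M_1$ are the effective cut-offs of the usual quadratically divergent gauge loops, and play the role of $M_\rho$ in ref.~\cite{CDG}. We take $M_{1,2}^2>0$, the standard sign for vacuum alignment in vector-like dynamics \cite{align}.

The full potential is
\begin{equation}
V=A\sin^2\frac\theta2+\frac C4\sin^2\theta+V_t\,,
\label{V}
\end{equation}
with
\begin{equation}
A=\frac{3f^2}{16\pi^2}\,g^2M_2^2\,,\qquad
C=\frac{3f^2}{32\pi^2}\left(g^2M_2^2+g'^2M_1^2\right).
\end{equation}
It is convenient to define
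\begin{equation}
\eta=\frac{A}{A+C}=\frac{2g^2M_2^2}{3g^2M_2^2+g'^2M_1^2}\le\frac23\,.
\end{equation}
If the two gauge fields propagate in the same space, their loops involve the same integral. Then $M_1=M_2$, and $\eta=0.60$ near 10 TeV.

Since $A>0$, the minimum has $\theta\le\pi/2$. In terms of $\xi=\sin^2\theta$, the first term of (\ref{V}) is $A(1-\sqrt{1-\xi})/2$, the second is linear, and $V_t$ is convex. Hence $V$ is strictly convex in $\xi$ and has a unique minimum. The electroweak symmetry is broken if and only if
\begin{equation}
B>\frac{A+C}{4}\,,\qquad
B\equiv\frac{N_c\,r^2I(k)}{4\pi^2L_Q^4}\,,\qquad
I(k)\equiv L_Q^4\int_0^\infty dp\,p^3F(p)\,.
\label{crit}
\end{equation}
The transition is continuous, so $v\ll f$ is reached by taking $L_Q$ slightly below its critical value.

\section{Four-dimensional phenomenology}

The zeros of (\ref{F}) give the charge-$2/3$ masses,
\begin{equation}
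\sin mL_Q\,\sin mL_\chi=r^2\sin^2\theta\,\cos^2\frac{m(L_\chi-L_Q)}2\,.
\end{equation}
For $\theta\ll1$ the lightest solution is the top quark, with
\begin{equation}
m_t=\frac{r\sin\theta}{\sqrt{L_QL_\chi}}\,,\qquad
y_t=\frac{\sqrt2\,r}{f\sqrt{L_QL_\chi}}\,.
\label{yt}
\end{equation}
Below the KK masses the theory is the Standard Model. We now match onto it.

\subsection{Higgs boson mass}

At small $p$ we have $r^2\xi F\to m_t^2/p^2$, where $m_t$ is the field-dependent mass (\ref{yt}). Define a scale $\mu_*$ by
\begin{equation}
(L_QL_\chi)^2\int_\epsilon^\infty dp\,p^3F^2=\ln\frac{\mu_*}{\epsilon}\qquad(\epsilon\to0)\,.
\label{mustar}
\end{equation}
We split the integral for $V_t+B\xi$ at a momentum $\epsilon$ with $m_t\ll\epsilon\ll1/L_\chi$. The lower part gives $(N_cm_t^4/16\pi^2)[\ln(\epsilon^2/m_t^2)+\frac12]$. In the upper part the logarithm can be expanded, which gives $(N_cm_t^4/16\pi^2)\ln(\mu_*^2/\epsilon^2)$. Through order $\xi^2$,
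\begin{equation}
V=\left(\frac{A+C}4-B\right)\xi+\frac{A}{16}\,\xi^2
-\frac{N_cm_t^4}{16\pi^2}\left(\ln\frac{m_t^2}{\mu_0^2}-\frac32\right),
\qquad \mu_0=e^{-1/2}\mu_*\,.
\end{equation}
The last term is the Standard Model top loop in the $\overline{\rm MS}$ scheme at the scale $\mu_0$. At the minimum the coefficient of $\xi$ is itself of order $\xi$. We may therefore set $\xi=2H^\dagger H/f^2$, and read off $\lambda(\mu_0)=A/4f^4$.

For the same reason $A/4=\eta B$, up to corrections of order $\xi$. This eliminates the size of the gauge loops. Using (\ref{yt}), we obtain
\begin{equation}
\lambda(\mu_0)=\frac{\eta B}{f^4}
=\frac{N_c\,y_t^4}{16\pi^2}\;\frac{\eta\,k^2I(k)}{r^2}
=\eta\,\frac{N_c\,y_t^2}{8\pi^4}\;k\,I(k)\,\frac{M_Q^2}{f^2}\,,
\label{sum}
\end{equation}
which is the sum rule (\ref{main}). The quartic coupling has the size of a top-quark loop. For comparison, the leading-order value in ref.~\cite{CDH} is of order $16\pi^2/N_c$.

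The constants are evaluated in Appendix B:
\begin{align}
I(1)&=\tfrac32\zeta(3)=1.803\,,& \mu_0L_Q&=0.57\quad(k=1)\,,\nonumber\\
I(5)&=0.424\,,& \mu_0L_Q&=0.67\quad(k=5)\,.
\label{const}
\end{align}
We choose $\mu_0=9.5$ TeV. One-loop Standard Model running, also in Appendix B, gives $y_t^2(\mu_0)=0.626$ and
\begin{equation}
m_h\approx125\ {\rm GeV}\left[1+\frac{6.3\,\delta}{1+0.55\,\delta}\right]^{1/2},
\qquad \delta=\lambda(\mu_0)-0.066\,.
\label{mh}
\end{equation}

Now require that the first KK modes lie below the strong-coupling scale, $M_Q\le4\pi f/\sqrt{N_c}$. With $\eta\le2/3$, the sum rule gives
\begin{equation}
0<\lambda(\mu_0)\le\frac{4}{3\pi^2}\,k\,I(k)\,y_t^2\,.
\end{equation}
The upper limit is $0.15$ for $k=1$ and $0.18$ for $k=5$. In both geometries, therefore,
\begin{equation}
95\ {\rm GeV}\lesssim m_h\lesssim160\ {\rm GeV}\,.
\label{window}
\end{equation}
This range contains the observed mass, and lies below the predictions of refs.~\cite{CDH,ACDH,HTY}.

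The position within the range depends on one free parameter, which may be taken to be $r$ or $M_2/f$. In terms of the latter,
\begin{equation}
\lambda(\mu_0)=\frac{3g^2}{64\pi^2}\,\frac{M_2^2}{f^2}\,.
\end{equation}
The dimensional estimate $M_2=4\pi f/\sqrt{N_c}\approx7.3f$ gives $\lambda(\mu_0)=g^2/4$ and $m_h\approx137$ GeV. The observed mass requires $M_2\approx5.9f$. We have not computed $M_2$, so 125 GeV is obtained for natural parameter values but is not uniquely predicted. If $M_2$ exceeded about $10f$, breaking the electroweak symmetry would require $M_Q$ above the strong-coupling scale.

\subsection{Top quark mass and the heavy spectrum}

Let $n_{Q,\chi}=\Lambda L_{Q,\chi}/\pi$ count the KK modes below the cut-off. For a thin core, $r$ cancels between (\ref{thin}) and (\ref{yt}). With $N_c=3$,
\begin{equation}
m_t(\mu_0)=\frac{8\,v}{3\sqrt{n_Qn_\chi}}\approx\frac{660\ {\rm GeV}}{\sqrt{n_Qn_\chi}}\,.
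\label{mt}
\end{equation}
The dilution mechanism of CDH thus survives, and $n_Q\sim1$ nearly reproduces their formula. The measured top mass requires $n_Qn_\chi\approx23$.

The parameters that give both observed masses follow in a few steps. Equation (\ref{sum}) requires $\eta k^2I/r^2=8.8$, which fixes $r$. Then (\ref{const}) gives $L_Q$, (\ref{yt}) gives $f$, and (\ref{thin}) gives $\Lambda$ and $G$. Three solutions are listed in Table 1. In the third, $SU(2)_W$ propagates only on the shorter interval. At $y=0$ the hypercharge propagator is then enhanced over the $SU(2)_W$ one by a factor of up to $k$, and we illustrate this with $M_1^2=5M_2^2$.

\begin{table}[h]
\centering
\begin{tabular}{ccccccccccc}
\hline
$k$&$\eta$&$r$&$G/G_c$&$f$&$M_\chi$&$M_Q$&$\Lambda$&$n_Q$&$n_\chi$&$\rho-1$\\
\hline
1&0.60&0.35&1.04&10.4&52&52&250&4.8&4.8&$1.4\times10^{-4}$\\
5&0.60&0.85&1.48&9.6&8.9&44&95&2.1&10.7&$1.6\times10^{-4}$\\
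5&0.42&0.72&1.26&8.1&8.9&44&95&2.1&10.7&$2.3\times10^{-4}$\\
\hline
\end{tabular}
\caption{\small Solutions with $m_t\approx173$ GeV and $m_h\approx125$ GeV. The scales $f$, $M_\chi$, $M_Q$ and $\Lambda$ are in TeV. The values of $G/G_c$, $\Lambda$ and $n_{Q,\chi}$ refer to a thin core.}
\end{table}

The $k=5$ solutions are close to the configuration of ref.~\cite{CDH}, with a narrow doublet and about eleven active modes of $t_R$. They do not require $G$ to be near its critical value. The other five components of $\Phi$, a triplet and two singlets, have masses set by $\Lambda$.

\subsection{Precision tests and theoretical uncertainties}

The model has no custodial symmetry. The global fit $\rho=1.00031\pm0.00019$ \cite{PDG} and eq.~(\ref{rho}) require $f\gtrsim4.7$ TeV at two standard deviations, which all three solutions satisfy. The effects of electroweak KK bosons are of order $m_Z^2L_\chi^2/12\lesssim10^{-4}$. Higgs couplings deviate from their Standard Model values at order $v^2/f^2\lesssim10^{-3}$. Light fermion masses can come from small four-fermion operators, as in ref.~\cite{CDH}. We do not study their flavor structure.

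One tuning remains, that of $L_Q$ in (\ref{crit}). The terms that cancel in the Higgs mass parameter have size $2B/f^2=2\lambda(\mu_0)f^2/\eta$. For the second solution this is $(4.5\ {\rm TeV})^2$, a tuning of $4\times10^{-4}$. The corresponding terms in the CDH model are $0.56\Lambda^2$, about 250 times larger at the same cut-off.

We have not calculated the corrections to (\ref{sum}). They come from higher orders in $1/N_c$, from the light KK gluons, from the thickness of the core, and from a subcritical $G$ outside it. The last two are suppressed by powers of $\ell/L_Q$ and $1/(\Lambda L_Q)$, and $\Lambda L_Q$ is between 7 and 15 in Table 1. We expect them to total several tens of percent, which would shift the upper end of (\ref{window}). The Higgs mass is only mildly sensitive to such corrections: halving or doubling $\lambda(\mu_0)=0.066$ in (\ref{mh}) gives 111 or 148 GeV.

\section{Conclusions}

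The measured Higgs mass does not exclude electroweak symmetry breaking by quarks and gluons in extra dimensions. Five-dimensional QCD has a flavor symmetry that mixes the third-generation doublet with the top singlet. If the condensate forms away from the boundaries, this symmetry makes the Higgs doublet a pseudo-Goldstone boson. The KK quarks cut off the top loop, so no additional vector-like quark or gauge group is needed.

At leading order in $1/N_c$ we determined the vacuum, the quark spectrum and the finite quark-induced potential. The top mass is still set by the number of KK modes. The Higgs mass obeys the sum rule (\ref{main}), and the observed values of both masses are obtained with a core coupling of order the critical one. The sum rule could be tested by measuring the KK masses, together with $f$ from the $\rho$ parameter or the Higgs couplings.

A more fundamental theory would have to explain the profile of the QCD coupling and determine $M_2$. That would reduce the range (\ref{window}) to a single value.

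\appendix
\section{Structure of the vacuum}

Let $\Omega_p[\varphi]=\ln a$ for a single flavor with mass $\varphi(y)$. We proceed in five steps.

\paragraph{1. Reduction to one flavor.}
Take the matrix solution of (\ref{ode}) with $h_-=0$ to the left of the core, and set $X=h_-h_+^{-1}$. Then
\begin{equation}
X'=-2pX+\Phi-X\Phi X\,,\qquad \ln\det{\bf a}=\int dy\,\Tr(\Phi X)\,,
\label{ric}
\end{equation}
with $X(-\ell/2)=0$. The matrix $X$ is Hermitian. Let $X_i$ be its eigenvalues, and let $\varphi_i$ be the diagonal entries of $\Phi$ in an orthonormal eigenbasis of $X$. First-order perturbation theory gives, for almost every $y$,
\begin{equation}
X_i'=-2pX_i+(1-X_i^2)\,\varphi_i\,.
\label{ric1}
\end{equation}
This is the one-flavor equation, and it keeps $|X_i|<1$. Therefore
\begin{equation}
\ln\det{\bf a}[\Phi]=\sum_i\Omega_p[\varphi_i]\,,\qquad \sum_i\varphi_i^2\le\Tr\,\Phi^2\,.
\label{red}
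\end{equation}
The $\varphi_i$ may depend on $p$, but the bound on their squares does not.

The series
\begin{equation}
a=1+\int_{y>y'}dy\,dy'\,\varphi(y)\varphi(y')\,e^{-2p(y-y')}+\dots
\label{series}
\end{equation}
contains only even powers of $\varphi$, with positive kernels. Hence $\Omega_p[\varphi]\le\Omega_p[|\varphi|]$, with equality only if $\varphi$ does not change sign.

\paragraph{2. Concavity in $\varphi^2$.}
Let $\varphi>0$. Let $X$ solve (\ref{ric1}) from the left edge, and let $\tilde X$ solve the mirror equation from the right edge. Both lie in $(0,1)$. Varying the transfer matrix gives
\begin{equation}
\sigma_p(y)\equiv\frac{\delta\Omega_p}{\delta\varphi(y)}=\frac{X+\tilde X}{1+X\tilde X}\,.
\end{equation}
By (\ref{ric1}), $X$ and $\tilde X$ increase when $\varphi$ increases, and $\sigma_p$ increases with each of them. So the symmetric kernel $K(y,y')=\delta\sigma_p(y)/\delta\varphi(y')$ is non-negative.

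Under the rescaling $\varphi\to\kappa\varphi$, the function $u=X/\kappa$ obeys $u'=-2pu+(1-\kappa^2u^2)\varphi$. It therefore decreases with $\kappa$, as does $\tilde X/\kappa$, while $1+X\tilde X$ increases. Thus $\sigma_p/\kappa$ decreases, which means
\begin{equation}
\int dy'\,K(y,y')\,\varphi(y')<\sigma_p(y)\,.
\label{ghs}
\end{equation}
These two properties are analogs of the FKG and GHS inequalities for an Ising chain \cite{ising}.

Along the line $\varphi^2\to\varphi^2+2s\varphi^2\psi$, with $\psi(y)$ arbitrary, we have at $s=0$
\begin{equation}
\frac{d^2\Omega_p}{ds^2}=\int dy\,dy'\,K(y,y')\,\varphi(y)\varphi(y')\,\psi(y)\psi(y')
-\int dy\,\sigma_p\,\varphi\,\psi^2\,.
\end{equation}
Using $K\ge0$, the inequality $2\psi(y)\psi(y')\le\psi(y)^2+\psi(y')^2$, and (\ref{ghs}), we see that this is negative. Hence $\Omega_p$ is strictly concave in $\varphi^2$.

\paragraph{3. The one-flavor minimum.}
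The energy $E_1=\int dy\,\varphi^2/2G-2N_c\int_p\Omega_p$ is coercive, because $\Omega_p\le\int|\varphi|\,dy$. It is weakly lower semicontinuous by (\ref{series}). It thus has a minimizer $\varphi_*$, which can be taken non-negative by step 1. By step 2 this minimizer is unique, and therefore even.

The quadratic term of (\ref{series}) shows that $\varphi=0$ is unstable when (\ref{kernel}) has an eigenvalue above one. In that case the gap equation
\begin{equation}
\varphi_*(y)=2N_c\,G(y)\int_p\sigma_p(y)
\label{gap}
\end{equation}
makes $\varphi_*$ positive throughout the core.

\paragraph{4. The matrix minimum.}
Steps 1 and 2 bound $\Omega_p$ by its tangent at $\varphi_*^2$:
\begin{equation}
\Omega_p[\varphi_i]\le\Omega_p[\varphi_*]+\int dy\,\frac{\sigma_p}{2\varphi_*}\left(\varphi_i^2-\varphi_*^2\right),
\end{equation}
with $\sigma_p$ evaluated at $\varphi_*$. Sum over $i$, use (\ref{red}), and integrate over $p$. By (\ref{gap}) the terms in $\Tr\,\Phi^2$ cancel in (\ref{E}), leaving
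\begin{equation}
E[\Phi]\ge3E_1[\varphi_*]\,.
\end{equation}
Equality requires that $\Phi$ be diagonal in the eigenbasis of $X$, and that each $\varphi_i$ equal $\varphi_*$ up to a constant sign. Then $\Phi=\varphi_*\Sigma(y)$ and $X=X_*\Sigma(y)$, where $\Sigma^2=1$ and $X_*>0$ is the one-flavor solution. Equation (\ref{ric}) reduces to $X_*\Sigma'=0$, so $\Sigma$ is constant. Conversely, every constant $\Sigma$ with $\Sigma^2=1$ attains the bound.

\paragraph{5. The signature of $\Sigma$.}
Let $S_\pm=(\gamma^a\partial_a\pm\varphi_*)^{-1}$ be the Euclidean propagators. They decompose as $S_\pm={\cal A}\pm{\cal H}$, where ${\cal A}$ is anti-Hermitian and ${\cal H}=S_+^\dagger\varphi_*S_+\ge0$. A fluctuation $\phi$ connecting eigenvalues $\Sigma_i$ and $\Sigma_j$ has the quadratic form
\begin{equation}
\Gamma_{\Sigma_i\Sigma_j}=\int\frac{|\phi|^2}{G}+N_c\Tr\left(S_{\Sigma_i}\phi\,S_{\Sigma_j}\phi^\dagger\right).
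\end{equation}
Terms with one ${\cal A}$ and one ${\cal H}$ contain an odd number of Dirac matrices. They vanish, because two four-momenta and the $y$ direction cannot saturate $\epsilon^{abcde}$. Hence
\begin{equation}
\Gamma_{++}=\Gamma_{--}=\Gamma_{+-}+2N_c\Tr\left({\cal H}\phi{\cal H}\phi^\dagger\right)>\Gamma_{+-}\,.
\end{equation}
This remains true if the four-momentum of each propagator is cut off.

For $\Sigma=\pm1$ all nine real fluctuations have the kernel $\Gamma_{++}$. For mixed signature, four of them have $\Gamma_{+-}$ instead. At order $N_c^0$ the energy of the mixed vacuum relative to the symmetric one is thus $2\,\Tr(\ln\Gamma_{+-}-\ln\Gamma_{++})<0$.

\section{Effective potential parameters}

\paragraph{Decay constant.}
For a thin core, the jump condition from (\ref{ode}) is that of the coupling $2\tau\,\delta(y)\overline\Psi\Sigma\Psi$. Here $\tau=\tanh(w/2)$, and $\Psi(0)$ is the average of the values on the two sides. The averaged free propagator is $-i\gamma\cdot\hat p/2$, with $\hat p=p/|p|$. Up to terms independent of $\Sigma$, the Euclidean action is $-N_c\Tr\ln(i\gamma\cdot\hat p+\tau\Sigma)$.

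In the $Q^t$--$\chi$ block, expand $\Sigma=\sigma_3(1-\vartheta^2/2)+\sigma_1\vartheta$, using the propagator $(-i\gamma\cdot\hat p+\tau\sigma_3)/(1+\tau^2)$. For a mode $\vartheta$ of momentum $q=p'-p$, the tadpole and the bubble give
\begin{equation}
4N_c|\vartheta|^2\int_p\left[\frac{\tau^2}{1+\tau^2}-\frac{\tau^2(\hat p\cdot\hat p'+\tau^2)}{(1+\tau^2)^2}\right]
=N_c\,r^2|\vartheta|^2\int_p\left(1-\hat p\cdot\hat p'\right),
\end{equation}
since $r=2\tau/(1+\tau^2)$. We combine the two terms before imposing the cut-off, which keeps the Goldstone bosons massless. At small $q$ the angular average of $1-\hat p\cdot\hat p'$ is $3q^2/8p^2$, and $\int_pp^{-2}=\Lambda^2/16\pi^2$. Equating the result to $f^2q^2|\vartheta|^2/2$ gives (\ref{thin}).

\paragraph{The constants $I$ and $\mu_0$.}
For odd $k$ put $t=e^{-2pL_Q}$. Then
\begin{equation}
F=\frac{t\,(1+t^{(k-1)/2})^2}{(1-t)(1-t^k)}=\sum_{N\ge1}\alpha_Nt^N\,,\qquad
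F^2=\sum_{N\ge1}\beta_Nt^N\,.
\end{equation}
Integrating term by term gives
\begin{equation}
I=\frac38\sum_N\frac{\alpha_N}{N^4}\,,\qquad
\ln(\mu_*L_Q)=\frac{11}6-\ln2+\sum_N\left(\frac{3k^2\beta_N}{8N^4}-\frac1N\right).
\end{equation}
For the second formula we used (\ref{mustar}) in the form $k^2\int_0^\infty du\,u^{3+s}F^2=1/s+\ln(\mu_*L_Q)+O(s)$, where $u=pL_Q$.

For $k=1$ we have $\alpha_N=4N$ and $\beta_N=\frac83(N^3-N)$. Thus $I=\frac32\zeta(3)$ and $\ln(\mu_*L_Q)=\frac{11}6-\ln2-\zeta(3)=-0.06$. For $k=5$,
\begin{align}
\alpha_N&=1,1,3,3,4,5,5,7,7,8,\dots\ \sim\tfrac45N\,,\nonumber\\
\beta_N&=0,1,2,7,12,23,36,53,78,104,\dots\ \sim\tfrac8{75}(N^3-N)\,.
\end{align}
Summing ten terms, and using the asymptotic forms for the rest, gives $I=0.424$ and $\ln(\mu_*L_Q)=0.10$.

\paragraph{Running couplings.}
At $\mu=173.3$ GeV we take $\lambda=0.126$, $y_t^2=0.878$, $g_3^2=1.361$, $g^2=0.420$ and $g'^2=0.128$ \cite{Buttazzo}. With $T=\ln(\mu/173.3\ {\rm GeV})$, the one-loop equations are
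\begin{align}
16\pi^2\frac{d\lambda}{dT}&=24\lambda^2+\lambda\,(12y_t^2-9g^2-3g'^2)-6y_t^4+\tfrac34g^4+\tfrac38(g^2+g'^2)^2\,,\nonumber\\
16\pi^2\frac{dy_t^2}{dT}&=y_t^2\left(9y_t^2-16g_3^2-\tfrac92g^2-\tfrac{17}6g'^2\right),
\end{align}
together with the usual running of the gauge couplings. The midpoint rule with unit steps gives
\begin{center}
\begin{tabular}{c|ccccc}
$T$&0&1&2&3&4\\
\hline
$y_t^2$&0.878&0.797&0.730&0.674&0.626\\
$\lambda$&0.126&0.107&0.092&0.078&0.066
\end{tabular}
\end{center}
The last column corresponds to $\mu_0=9.5$ TeV, where $g^2=0.393$ and $g'^2=0.134$.

A deviation $\delta$ from this trajectory obeys
\begin{equation}
\frac{d\delta}{dT}=\gamma\,\delta+\frac{24\,\delta^2}{16\pi^2}\,,\qquad
\gamma=\frac{48\lambda+12y_t^2-9g^2-3g'^2}{16\pi^2}\,,
\end{equation}
which is linear in $1/\delta$. At the four midpoints $\gamma=0.073$, $0.062$, $0.054$ and $0.046$. Integration gives $\delta(0)=0.79\,\delta(4)/[1+0.55\,\delta(4)]$. Taking $m_h^2\propto\lambda(T=0)$ yields (\ref{mh}), which is accurate to a few GeV.

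\end{document}
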